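\documentclass[a4paper,11pt]{article}
\usepackage[margin=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\MSR}[1]{\mathrm{MSR}_{\mathrm{#1}}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\GG}{\mathcal G}

\title{Scheduling with Randomly Varying Connectivity and Constrained Decision Epochs: the Full Stability Region and a Parameter-Free Policy that Attains It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A server is shared by $K$ queues that connect and disconnect at random, and it can be reassigned only when an external clock rings. For an exponential clock, Soprano-Loto, Ayesta, Jonckheere and Verloop found the stability region of the policies that select connected queues. They left open the region over all policies and the existence of a maximum stable policy. We solve both problems. For every renewal clock with finite mean, we show that the system can be stabilized if and only if one explicit inequality holds, with no exception on the boundary. The region is a polytope whose nontrivial facets are generically indexed by the nontrivial partitions of a set of $K+1$ elements. It is attained by serving the longest queue after discounting the disconnected ones. The discounts depend on the rates of the environment and of the clock. For the exponential clock we show that this knowledge is not needed: a single memoryless randomized policy, which depends on no parameter of the model, stabilizes every system that can be stabilized.
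\end{abstract}

\section{Introduction}

In wireless links and in remote computing services, a scheduler often observes the system only from time to time, and it must keep each decision until the next observation. A queue that was reachable when it was chosen may soon become unreachable, and an unreachable queue may come back.

The basic model has one server and $K$ queues with on/off connectivity. When the server can move at any time, the stability region is known explicitly and is attained by the Serve the Longest Connected (SLC) queue policy \cite{TE}. This policy has no memory and uses no parameter of the model. Soprano-Loto, Ayesta, Jonckheere and Verloop \cite{SAJV} compared this case (Setting~I) with non-preemptive service (Setting~II) and with decisions taken at the rings of an exponential clock (Setting~III). Their main theorem gives the maximum stability region in Settings I and II. In Setting III it covers only a class $\mathcal P$ of policies that never select a disconnected queue. They showed that this restriction loses capacity, and they left the unrestricted problem open \cite[Section 4.6]{SAJV}.

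In this paper we remove the restriction. We first find the full region in closed form, and we attain it with a MaxWeight rule. That rule must be told how fast the environments evolve relative to the clock. A maximum stable policy in the sense of \cite{SAJV}, however, has to work for all parameters while seeing only the present queue lengths and connectivities. Such an observation does not reveal the speed of the environments, and the policy has no memory in which to store an estimate. Our second result is that such a policy nevertheless exists.

Our contributions are the following.
\begin{itemize}
\item We characterize the maximum stability region of Setting III over all policies by one explicit inequality, for an arbitrary renewal clock (Theorem~\ref{thm:MSR}). We also list its facets (Proposition~\ref{prop:facets}).
\item For the exponential clock, we construct a maximum stable policy that is memoryless and parameter-free (Theorem~\ref{thm:univ}).
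\item We confirm two conjectures of \cite[Section 4.6]{SAJV}. Static Service Split rules cover the whole region (Theorem~\ref{thm:MSR}), and a maximum stable policy must sometimes prefer a disconnected queue to a connected one with waiting tasks (Proposition~\ref{prop:greedy}).
\item We show that the full region interpolates monotonically between those of Settings II and I, and that the periodic clock is the best renewal clock of a given rate (Corollary~\ref{cor:compare}).
\end{itemize}

Section~\ref{sec:rel} discusses earlier work, Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:wedge} develops the method behind the parameter-free policy, and Section~\ref{sec:proof} proves the characterization of the region. Section~\ref{sec:num} gives an example. The necessity proof and the proofs of the secondary results are in the appendices.

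\section{Related work}\label{sec:rel}

The model with unconstrained decisions goes back to Tassiulas and Ephremides \cite{TE}. For general time-varying service rates, the description of the stability region through Static Service Split rules and the optimality of MaxWeight are classical \cite{Andrews,Stolyar}. The closest work to ours is \cite{SAJV}, whose model and terminology we use.

Kar, Luo and Sarkar \cite{KLS} studied a slotted system in which the channels are measured infrequently. They proved that MaxWeight is throughput optimal when it uses the rates averaged over a measurement interval. The equivalence of (a), (b), (c) and (e) in Theorem~\ref{thm:MSR} is an instance of their principle and of the classical theory. We prove it in full because we allow random intervals with only a first moment and we include the boundary. The new part of that theorem is the closed form (d). For general multi-rate systems, Halabian, Lambadaris and Lung \cite{HLL} describe the region by a finite, possibly redundant, family of linear inequalities. For our model we identify exactly the irredundant ones. The nesting argument behind (d) is a standard property of supermodular functions \cite{Topkis}.

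Unknown statistics are usually handled by learning. For instance, the algorithm of Neely \cite{Neely} averages past outcomes, and therefore needs memory. The idea of trying a dense list of controllers until one of them works comes from adaptive control \cite{Martensson}, where the controller has an internal state that drives the search. In Theorem~\ref{thm:univ} there is no internal state, and the search is driven by the queue lengths themselves. We are not aware of an earlier construction of this kind.

\section{Model description}\label{sec:model}

\subsection{Multi-class scheduling in a random environment}

Write $[k]=\{1,\dots,k\}$. Queue $i\in[K]$ has Poisson arrivals of rate $\lambda_i>0$ and exponential services of rate $\mu_i>0$, and $\rho_i=\lambda_i/\mu_i$. Its environment $E_i\in\{0,1\}$ jumps from $0$ (disconnected) to $1$ (connected) at rate $\lambda_i'>0$, and back at rate $\mu_i'>0$. All these mechanisms are independent. We put
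\[
\pi_i(1)=1-\pi_i(0)=\frac{\lambda_i'}{\lambda_i'+\mu_i'},\qquad
\pi(e)=\prod_{i}\pi_i(e_i),\qquad
\pi_L^0=\prod_{i\in L}\pi_i(0),\qquad \pi^0_\emptyset=1 .
\]
The vector of queue lengths is $Q$, and $C\in[K]\cup\{\emptyset\}$ is the selected queue. Services are generated by Poisson marks of rate $\mu_i$. If $C=i$ and $E_i=1$, a mark of queue $i$ removes a task when $Q_i>0$, and it is called \emph{unused} when $Q_i=0$. Other marks have no effect.

\subsection{Decision epochs}

The value of $C$ can change only at decision epochs. The times between epochs are i.i.d.\ copies of a variable $\tau>0$ with mean $1/\gamma<\infty$, independent of everything else. Setting III of \cite{SAJV} is the case of exponential $\tau$, and we keep the name for general $\tau$.

If queue $i$ is in state $e_i$ at an epoch, its expected connected time before the next epoch is $r_i(e_i)/\gamma$, where
\[
r_i(e_i)=\pi_i(1)+m_i\,(e_i-\pi_i(1)),\qquad
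m_i=\frac{\gamma\,\EE[1-e^{-(\lambda_i'+\mu_i')\tau}]}{\lambda_i'+\mu_i'}\in(0,1).
\]
This follows by integrating the transition function of $E_i$ over $[0,\tau]$. Define
\[
\theta_i=r_i(1),\qquad \beta_i=\frac{r_i(1)}{r_i(0)}>1,\qquad x_i=\frac{\rho_i}{\theta_i},
\]
so that $r_i(e_i)=\theta_i\beta_i^{e_i-1}$. For the exponential clock,
\begin{equation}\label{eq:exp}
r_i(e_i)=\frac{\lambda_i'+\gamma e_i}{\gamma+\lambda_i'+\mu_i'},\qquad \beta_i=1+\frac{\gamma}{\lambda_i'} .
\end{equation}

\subsection{Scheduling policies and maximum stability regions}

A \emph{policy} selects $C$ at each epoch, possibly at random, as a function of the current pair $(Q,E)$. It is \emph{stable} if the chain $(Q,E)$ observed at the epochs has a unique invariant distribution. For the exponential clock this agrees with the definition in \cite{SAJV}. Indeed, the invariant distributions of this chain correspond one-to-one to those of the continuous-time process $(Q,E,C)$, by Poisson sampling in one direction and by averaging over an interval in the other. The maximum stability region $\MSR{III}$ is the set of parameters for which a stable policy exists. A policy is \emph{maximum stable} if it is stable on all of $\MSR{III}$.

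A \emph{Static Service Split} (SSS) rule $\nu$ selects $i$ with a probability $\nu(i|e)$ that depends only on the environment $e$.

\begin{definition}[SLD policy]
The Serve the Longest Discounted queue (SLD) policy selects a queue that maximizes $Q_i\beta_i^{E_i-1}$. Ties are broken arbitrarily.
\end{definition}

For the exponential clock, SLD multiplies the length of a disconnected queue by $\lambda_i'/(\lambda_i'+\gamma)$. This is the probability that the queue reconnects before the next epoch.

For comparison, we recall \cite[Theorem 4.1]{SAJV}. The region $\MSR{I}$ is given by $\sum_{i\in L}\rho_i<1-\pi_L^0$ for all $L\ne\emptyset$, and $\MSR{II}$ by $\sum_i\rho_i/\pi_i(1)<1$. For the exponential clock, the region $\MSR{III}^{\mathcal P}$ of the class $\mathcal P$ is given by $\sum_{i\in L}x_i<1-\pi_L^0$ for all $L\neq\emptyset$.

\section{Main stability results}\label{sec:main}

For $u\in\RR_+^K$ and $k\in[K]$, let
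\[
h(u)=\sum_e\pi(e)\max_i u_i\beta_i^{e_i-1},\qquad
\Delta_k(x)=\max_{L\subseteq[k]}\Big(\sum_{i\in L}x_i-(1-\pi_L^0)\Big).
\]
The empty set is allowed in the maximum, so $\Delta_k\ge0$.

\begin{theorem}\label{thm:MSR}
Consider any renewal clock with finite mean. Label the queues so that $\beta_1\ge\dots\ge\beta_K$, and put $\beta_{K+1}=1$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some policy admits an invariant distribution.
\item Some SSS rule $\nu$ satisfies $x_i<\sum_e\pi(e)\nu(i|e)\beta_i^{e_i-1}$ for all $i$.
\item $u\cdot x<h(u)$ for all $u\in\RR_+^K\setminus\{0\}$.
\item It holds that
\begin{equation}\label{eq:main}
\sum_{i=1}^K x_i+\sum_{k=1}^K(\beta_k-\beta_{k+1})\,\Delta_k(x)<1 .
\end{equation}
\item The SLD policy is stable.
\end{enumerate}
Every rule as in (b) is stable. In particular, $\MSR{III}$ is characterized by \eqref{eq:main}.
\end{theorem}

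Condition \eqref{eq:main} can be read as a budget of decision epochs. The first sum is the fraction of epochs that would be needed if every selected queue were found connected. The quantity $\Delta_k$ is the largest shortage of such epochs among the subsets of $[k]$. A shortage must be covered by selecting disconnected queues, and for queue $k$ this takes $\beta_k$ times as many epochs. The second sum is the least possible extra cost. It vanishes on $\MSR{III}^{\mathcal P}$.

The condition can be checked in $O(K^2)$ operations. Indeed, $e^{-y}=\max_{t>0}(t-t\log t-ty)$, and exchanging the two maxima shows that $\Delta_k$ is attained at a set $\{i\le k:x_i>t\log(1/\pi_i(0))\}$ for some $t$.

The SLD policy needs the numbers $\beta_i$. Our second result dispenses with them.

\begin{theorem}\label{thm:univ}
For every $K$ there is a policy, depending on $K$ only, that is stable in Setting III with an exponential clock for every $(\lambda,\mu,\lambda',\mu',\gamma)$ satisfying \eqref{eq:main}.
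\end{theorem}

The policy is explicit and is given in Definition~\ref{def:wedge}. The theorem is about stability only. The policy may build very long queues, and SLD is the natural choice when the $\beta_i$ are known.

\subsection{Facets of the maximum stability region}

Fix the environments and the clock. In the coordinates $x$, the region is the interior of a polytope. We call a facet \emph{nontrivial} if it is not contained in a coordinate hyperplane.

\begin{proposition}\label{prop:facets}
The nontrivial facets correspond one-to-one to the inequalities
\begin{equation}\label{eq:facet}
u\cdot x<1+\int_1^\infty\big(1-\pi^0_{\{i:\,u_i>t\}}\big)\,dt ,
\end{equation}
where $u\in\prod_i[1,\beta_i]$, $u\neq(1,\dots,1)$, and every value $t>1$ taken by $u$ is taken at some $i$ with $\beta_i=t$.

If $\beta_1>\dots>\beta_K$, these vectors correspond to the partitions of $[K+1]$ with at least two blocks: $u_i=\beta_k$, where $k$ is the largest element of the block of $i$. Their number is then the $(K+1)$-st Bell number minus one. If all the $\beta_i$ are equal, their number is $2^K-1$.
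\end{proposition}

\subsection{Is it necessary to serve disconnected queues?}

The next result shows that it is not enough to select disconnected queues only when no connected queue has work.

\begin{proposition}\label{prop:greedy}
Let $K\ge2$, and fix $\mu,\lambda',\mu'$ and the clock. There are arrival rates satisfying \eqref{eq:main} for which every stable policy sometimes selects a disconnected queue while a connected queue has waiting tasks.
\end{proposition}

\subsection{Comparison of settings and of clocks}

\begin{corollary}\label{cor:compare}
Fix the environments, and regard the regions as sets of load vectors $\rho$.
\begin{enumerate}
\item For every clock, $\MSR{II}\subseteq\MSR{III}\subseteq\MSR{I}$. Both inclusions are strict when $K\ge2$.
\item For the exponential clock, $\MSR{III}$ increases with $\gamma$. It converges to $\MSR{II}$ as $\gamma\to0$ and to $\MSR{I}$ as $\gamma\to\infty$.
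\item Among all renewal clocks of rate $\gamma$, the periodic one has the largest region.
\end{enumerate}
\end{corollary}

By contrast, the limit of $\MSR{III}^{\mathcal P}$ for a slow clock is strictly smaller than $\MSR{II}$ \cite[Section 4.3]{SAJV}. That loss is therefore entirely due to the restriction to $\mathcal P$.

\section{Wedges and parameter-free stability}\label{sec:wedge}

This section proves Theorem~\ref{thm:univ}. From Theorem~\ref{thm:MSR} we use only that \eqref{eq:main} implies (b). If $K=1$, the rule that always selects the only queue satisfies (b) whenever some rule does, so it is stable. We assume $K\ge2$ from now on.

Here and in Section~\ref{sec:proof} we use Foster's criterion with stopping times, in the following standard form (see \cite[Chapter 8]{Robert}).

\begin{lemma}\label{lem:foster}
Let $(Z_n)$ be a countable Markov chain with a state $z_0$ that is accessible from every state. Let $V\ge0$ satisfy $\EE_zV(Z_1)<\infty$ for all $z$. Suppose that for every $z$ outside a finite set there is a stopping time $\sigma\ge1$ with $\EE_z[V(Z_\sigma)+\sigma]\le V(z)$. Then $z_0$ is reached in finite mean time from every state, and the chain has a unique invariant distribution.
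\end{lemma}

Fix a list $\nu^0,\nu^1,\dots$ of SSS rules with values in $[K]$. We require that it contain every such rule with positive rational entries, and that $\nu^\ell(i|e)\ge1/(K+\ell)$. This is achieved by inserting copies of the uniform rule into any enumeration. Let $\ell(j)$ be the exponent of $2$ in the integer $j\ge1$. For a vector $q$ of queue lengths, put
\[
|q|=\sum_iq_i,\qquad Y(q)=q_1,\qquad F(q)=\sqrt{|q|},\qquad H(q)=Y(q)+F(q).
\]
We call $H$ the \emph{height}. The $j$-th \emph{wedge} is
\[
W_j=\{q:\ j^2-w_j(q_1)<H(q)\le j^2\},\qquad w_j(y)=\big(j-y/\sqrt j\,\big)^+ .
\]
The wedges are disjoint, because the heights in $W_j$ lie in $(j^2-j,j^2]$.

\begin{definition}[wedge policy]\label{def:wedge}
At a decision epoch, use the rule $\nu^{\ell(j)}$ if $Q\in W_j$. If $Q$ lies in no wedge, select queue $1$.
\end{definition}

The mechanism is as follows. Outside the wedges the height decreases, unless queue $1$ is nearly empty. In that case the other queues grow and the process climbs, meeting each wedge at its thick end. Every rule recurs periodically in $j$, so the process soon meets a wedge $W_J$ whose rule suits the true parameters. This wedge is a barrier, which is crossed with probability at most $e^{-cJ}$ per attempt. It also shortens the other queues while queue $1$ grows, and this carries the process to its thin end. There the nearby wedges have thickness $O(\sqrt J)$, so the process falls through them with probability at least $e^{-C\sqrt J}$, whatever their rules are. Falling is thus far more likely than crossing.

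\subsection{A suitable rule and its averages}

Fix parameters satisfying \eqref{eq:main}. Rescale time so that $\gamma+\sum_i(\lambda_i+\mu_i+\lambda_i'+\mu_i')=1$. We work with the uniformized chain $X(t)=(Q(t),E(t),C(t))$, $t\in\mathbb N_0$, which has the same invariant distributions as the continuous-time process. Each step is one arrival, service mark, connection mark, disconnection mark or decision, with probability equal to its rate. A connection mark has no effect on a connected queue, and likewise for disconnection. We write $H(t)$ for $H(Q(t))$, and similarly for other functions.

For an SSS rule $\nu$, put
\[
d_i=\lambda_i-\mu_i\sum_e\pi(e)r_i(e_i)\nu(i|e),\qquad
b=\min_e\mu_1r_1(e_1)\big(1-\nu(1|e)\big).
\]
By (b), some rule has $d_i\le-2\varepsilon$ for all $i$ and some $\varepsilon>0$. We may assume that it never selects $\emptyset$. In particular, $\alpha:=\mu_1\pi_1(1)-\lambda_1>0$.

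Multiply the probabilities $\nu(1|e)$ by $y\in[0,1]$, and give the released mass to queue $2$. The new $d_1$ is affine in $y$ and vanishes at some $y_0\in(0,1)$. For $y$ slightly below $y_0$, it is positive and arbitrarily small, while $b\ge\mu_1r_1(0)(1-y_0)$ and the other $d_i$ have not increased. After a small perturbation we obtain a rule $\nu=\nu^\ell$ of the list with
\begin{equation}\label{eq:rule}
\eta:=d_1>0,\qquad d_i<-\varepsilon\quad(i\ge2),\qquad 8\eta<\varepsilon b .
\end{equation}

The integers $J$ with $\ell(J)=\ell$ form an arithmetic progression of difference $\Gamma=2^{\ell+1}$. From now on $J$ is a sufficiently large member of this progression, and $T=J^4$. Positive constants $c,C$ may change from line to line. They depend on the parameters and on $\nu$, but not on $J$ or on the initial state.

Call $k$ a \emph{default time} if $Q(k)$ lies in no wedge. Let $N(s,t)$ be the number of default times in $[s,t)$. Let $U_i(s,t)$ be the number of unused marks of queue $i$ between times $s$ and $t$, and put
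\[
I_i(s,t)=Q_i(t)-Q_i(s)-U_i(s,t).
\]
Let $\GG(R)$ be the following event. Whenever $0\le s\le t\le T$ and every $k\in[s,t)$ either is a default time or has $Q(k)\in W_J$, we have, with $n=t-s$ and $N=N(s,t)$,
\begin{align}
I_1(s,t)&\ge \eta n/2-R &&\text{if }N=0,\label{G1}\\
I_1(s,t)&\le-\alpha n/2+R &&\text{if }N=n,\label{G2}\\
I_1(s,t)&\le 2\eta n-bN+R,\label{G3}\\
I_i(s,t)&\le-3\varepsilon n/4+N+R &&\text{for }i\ge2.\label{G4}
\end{align}

\begin{lemma}\label{lem:good}
From any initial state, $\PP(\GG(R))\ge1-CJ^8e^{-cR}$.
\end{lemma}

\begin{proof}
Let $p(i|q,e)$ be the probability that the policy selects $i$, and put $\omega_i(X)=\mu_ir_i(E_i)\ind_{\{C=i\}}/\gamma$. If $\mathcal L_i$ is the generator of $E_i$, then \eqref{eq:exp} gives $(\gamma-\mathcal L_i)r_i(e_i)=\gamma e_i$. Hence the mean one-step increment of $\omega_i$ is
\[
\mu_ir_i(E_i)p(i|Q,E)-\mu_iE_i\ind_{\{C=i\}}.
\]
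That of $I_i(0,\cdot)$ is $\lambda_i-\mu_iE_i\ind_{\{C=i\}}$. Therefore
\begin{equation}\label{eq:mart}
I_i(0,t)-\omega_i(X(t))-\sum_{k<t}\Big(\lambda_i-\mu_ir_i(E_i(k))\,p\big(i|Q(k),E(k)\big)\Big)
\end{equation}
is a martingale with bounded increments.

Put $g_i(e)=\lambda_i-\mu_ir_i(e_i)\nu(i|e)$ and $g_0(e)=\lambda_1-\mu_1r_1(e_1)$. Their means under $\pi$ are $\pi g_i=d_i$ and $\pi g_0=-\alpha$. By Poisson's equation for the finite chain $E$, each process $\sum_{k<t}(g_i(E(k))-\pi g_i)$, $0\le i\le K$, is a martingale with bounded increments plus a bounded term.

Let $\delta=\min(\eta,\alpha,\varepsilon)/4$. Apply the Azuma--Hoeffding inequality, using $(\delta n+R)^2/n\ge4\delta R$, and take a union bound over the windows. Outside an event of probability $CT^2e^{-cR}$, in every window $I_i(s,t)$ is within $(\delta n+R)/2$ of the corresponding part of the sum in \eqref{eq:mart}, and $\sum_{s\le k<t}g_i(E(k))$ is within $(\delta n+R)/2$ of $n\,\pi g_i$.

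The summand in \eqref{eq:mart} equals $g_i(E(k))$ when $Q(k)\in W_J$. At a default time it equals $g_0\le g_1-b$ for $i=1$, and $\lambda_i\le g_i+1$ for $i\ge2$. This gives \eqref{G1}--\eqref{G4}.
\end{proof}

\subsection{The wedge as a barrier}

One step changes $Y$ and $F$ by at most $1$ each. Since $H\le2|q|$, we also have:
\begin{equation}\label{eq:slow}
\text{if }H\ge J^2/2,\text{ one step changes $F$ by at most }2/J .
\end{equation}
Define
\begin{gather*}
A=\{H>J^2-w_J(Y)\},\\
S=\{F\le J^2-3J/4,\ H\le J^2+J/4\},\qquad
S^+=\{F\le J^2-J/2,\ H\le J^2+J/2\}.
\end{gather*}
We use the following two facts.
\begin{enumerate}[label=(\roman*)]
\item A point of $A\cap S^+$ lies in $W_J$ if $H\le J^2$. If $H>J^2$, it lies in no wedge, since the heights in $W_{J+1}$ exceed $J^2+J$, and it has $Y=H-F>J/2$.
\item A point outside $A$ has $H\le J^2$ and $F\le J^2-J$, because $w_J(Y)+Y\ge J$. So this point and its neighbours lie in $S$.
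\end{enumerate}

\begin{lemma}\label{lem:drift}
On $\GG(J/10)$, let $0\le s\le t\le T$, and suppose that $Q(k)\in A\cap S^+$ and $Y(k)\le J^{3/2}$ for all $k\in[s,t)$. Then
\[
F(t)\le F(s)-c(t-s)/J^2+1 .
\]
\end{lemma}

\begin{proof}
Assume $s<t$. We first show that for every $s'\in[s,t]$,
\begin{equation}\label{eq:N}
bN(s',t)\le2\eta(t-s')+2J^{3/2}.
\end{equation}
If $N(s',t)>0$, let $s_1$ be the first default time in $[s',t)$. Suppose that $Y(k)=0$ for some $k\in[s_1,t)$. By (i), $k$ is not a default time, and the last default time $k'<k$ has $Y(k')>J/2$. Then \eqref{G1} on $[k'+1,k]$ gives $Y(k)\ge J/2-1-J/10>0$, a contradiction. So $U_1(s_1,t)=0$, and $I_1(s_1,t)\ge-Y(s_1)\ge-J^{3/2}$. Now \eqref{G3} on $[s_1,t]$ gives \eqref{eq:N}.

By \eqref{eq:N}, \eqref{G4} and \eqref{eq:rule}, for $i\ge2$ we have $I_i(s',t)\le-\varepsilon(t-s')/2+CJ^{3/2}$. Take $s'=s$ if queue $i$ has no unused mark between $s$ and $t$. Otherwise take for $s'$ the time just after the last one, when $Q_i(s')=0$. In both cases,
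\[
Q_i(t)\le\big(Q_i(s)-\varepsilon(t-s)/2\big)^++CJ^{3/2}.
\]
Since $F(s)\ge J^2-J-J^{3/2}$ and $Y(s)\le J^{3/2}$, some $i\ge2$ has $Q_i(s)\ge J^4/(2K)\ge(t-s)/(2K)$. Summing over the queues and using $Y(t)\le J^{3/2}+1$, we get
\[
|Q(t)|-|Q(s)|\le-c(t-s)+CJ^{3/2}.
\]
Divide by $F(t)+F(s)\in[J^2/2,2J^2]$ to conclude.
\end{proof}

\begin{lemma}\label{lem:barrier}
If $Q(0)\in S$, then on $\GG(J/10)$ we have $Q(t)\in S^+$ for all $t\le T$, and $Q(T)\in S$.
\end{lemma}

\begin{proof}
We use induction on $t$. Suppose that $Q(k)\in S^+$ for all $k<t$.

Let $s\in[0,t]$ be minimal such that $H(k)>J^2$ for all $k\in[s,t)$. Then $s=0$ or $H(s)\le J^2+2$. By (i), the times in $[s,t)$ are default times with $Y>0$. So \eqref{G2} and \eqref{eq:slow} give $H(t)\le H(s)-\alpha(t-s)/4+J/10$, and hence
\[
H(t)\le\max\{H(0)-\alpha t/4,\ J^2+2\}+J/10 .
\]

Next let $s\in[0,t]$ be minimal such that $F(k)>J^2-J$ for all $k\in[s,t)$. Then $s=0$ or $F(s)\le J^2-J+1$. At these times $Q(k)\in A$ by (ii), and $Y(k)=H(k)-F(k)\le3J/2$. So Lemma~\ref{lem:drift} gives
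\[
F(t)\le\max\{F(0)-ct/J^2,\ J^2-J+1\}+1 .
\]

The two bounds imply $Q(t)\in S^+$. For $t=T$ they imply $Q(T)\in S$.
\end{proof}

\subsection{Falling through the wedges}

\begin{lemma}\label{lem:fall}
If $Q(0)\in A\cap S$, then with probability at least $e^{-C\sqrt J}$ we have $H(t)\le(J-\Gamma-2)^2$ for some $t\le T$.
\end{lemma}

\begin{proof}
Put $Y_*=J^{3/2}-J$, and define the \emph{depth}
\[
D=H-Y/\sqrt J-(J^2-J)=F+(1-1/\sqrt J)\,Y-(J^2-J).
\]
A point with $Y\le J^{3/2}$ lies in $A$ if and only if $D>0$. We proceed in three stages. After each stage we apply the strong Markov property and restart the time count.

\emph{Stage 1: entering the wedge.} Prescribe arrivals to queue $1$ for as long as $Y<Y_*$ and $D<\sqrt J/2$. Each of them raises $D$ by at least $1/2$. So at most $\sqrt J+1$ are needed, and the probability is at least $e^{-C\sqrt J}$. If any arrival was needed, the final state has $D\le\sqrt J/2+2$ and $Y\le J^{3/2}$. It then has $F\le J^2-J+\sqrt J/2+2$ and $H\le J^2+\sqrt J/2+2$. In every case we end in $S$.

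\emph{Stage 2: reaching the thin end.} Skip this stage if $Y\ge Y_*$. Otherwise $D(0)\ge\sqrt J/2$. Let $\sigma$ be the minimum of $T$ and the first time at which $Y\ge Y_*$. We work on $\GG(\sqrt J/10)$, which has probability at least $1/2$ and is contained in $\GG(J/10)$. By Lemma~\ref{lem:barrier}, the process stays in $S^+$.

We claim that $D(t)>0$ for all $t\le\sigma$. Suppose this holds before time $t$, so that $Q(k)\in A\cap S^+$ for $k<t$. Let $s\in[0,t]$ be minimal such that $[s,t)$ contains no default time. If $s>0$, then $H(s-1)>J^2$ by (i), so $D(s-1)>J-Y_*/\sqrt J=\sqrt J$. Thus $D(s)\ge\sqrt J/2$ in all cases. By \eqref{G1} and \eqref{eq:slow},
\[
D(t)\ge D(s)+\eta(t-s)/4-\sqrt J/10-2(t-s)/J>0 ,
\]
which proves the claim.

Lemma~\ref{lem:drift} therefore applies on $[0,\sigma]$. Since $F(0)\le J^2$ and $F(\sigma)\ge J^2-J-J^{3/2}$, it gives $\sigma\le CJ^{7/2}<T$. So the stage ends with $Y\ge Y_*$ and $H\le J^2+J/2$.

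\emph{Stage 3: the fall.} Put $B_1=13/\alpha$ and $B=2+(\Gamma+3)B_1$. We perform $\Gamma+3$ rounds, labelled $j=J,J-1,\dots,J-\Gamma-2$, each of at most $B_1J$ steps. Throughout them $Y\ge J^{3/2}-(B-1)J>0$. For these $j$ it follows that
\[
w_{j+1}(Y)=\frac{((j+1)^{3/2}-Y)^+}{\sqrt{j+1}}\le B\sqrt J .
\]
Round $j$ starts with $H\le(j+1)^2-(B+1)\sqrt J$. This holds for $j=J$.

At the start of the round, restart the event $\GG(\sqrt J/10)$. On this event, and up to the first time at which $H\le j^2$, we have
\[
H(t)\le H(0)-\alpha t/4+\sqrt J/10 .
\]
This follows by induction from \eqref{G2} and \eqref{eq:slow}: the bound keeps the process below $W_{j+1}$, so all earlier times are default times. Hence, with probability at least $1/2$, the process reaches $H\le j^2$ within $12J/\alpha$ steps.

At that moment, prescribe a connection mark for queue $1$, then a decision that selects queue $1$, and then $\lceil(B+1)\sqrt J\,\rceil$ service marks of queue $1$. Since $H\le J^2$, the policy selects queue $1$ with probability at least $1/(K+\log_2J)$. So this sequence has probability at least $e^{-C\sqrt J}$. Each of the services lowers $H$ by at least $1$. The round thus ends within $B_1J$ steps with $H\le j^2-(B+1)\sqrt J$, as the next round requires.

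After the last round, $H\le(J-\Gamma-2)^2$. The three stages take $O(J^{7/2})\le T$ steps, and their joint probability is at least $e^{-C\sqrt J}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:univ}}

Let $\zeta$ be the first time at which $H\le(J-\Gamma-2)^2$ or $H>J^2+J/2$. In the second case we say that the process \emph{escapes}. Any run of $n=(2\Gamma+5)J$ consecutive arrivals to queue $1$ forces an exit. So, from any state,
\begin{equation}\label{eq:time}
\EE\zeta\le n\lambda_1^{-n}\le e^{C_0J}
\end{equation}
for a constant $C_0>0$.

Let $p_J$ be the supremum of the escape probability over the states with $q\in A\cap S$. A process that starts outside $A$ must enter $A$ before escaping, and by (ii) it enters at a point of $S$. Hence $p_J$ bounds the escape probability from every state with $q\in S$.

Now start in $A\cap S$. By Lemma~\ref{lem:barrier}, an escape on $\GG(J/10)$ requires $\zeta>T$ and $Q(T)\in S$. By Lemma~\ref{lem:fall}, $\PP(\zeta>T)\le1-e^{-C\sqrt J}$. Lemma~\ref{lem:good} and the Markov property at time $T$ give
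\[
p_J\le e^{-cJ}+\big(1-e^{-C\sqrt J}\big)p_J,\qquad\text{so}\qquad p_J\le e^{-cJ+C\sqrt J}\longrightarrow0 .
\]

Put $V=\exp(\Lambda\sqrt H)$ with $\Lambda=C_0+1$. Given a state $z$ of large height, let $J$ be the least member of the progression with $H(z)\le J^2-J$. Then $z$ lies outside $A$, and $\sqrt{H(z)}\ge J-\Gamma-1$. At time $\zeta$ we have $\sqrt H\le J+1$ if the process escapes, and $\sqrt H\le J-\Gamma-2$ otherwise. Thus
\[
\EE_zV(X(\zeta))\le\big(e^{-\Lambda}+p_Je^{\Lambda(\Gamma+2)}\big)V(z)\le V(z)/2
\]
for large $J$. By \eqref{eq:time}, also $\EE_z\zeta\le V(z)/2$ for large $J$. The sublevel sets of $H$ are finite, so the drift condition of Lemma~\ref{lem:foster} holds.

It remains to check accessibility. From any state, with positive probability all queues connect and queue $1$ is selected and emptied. Then, for $i=2,\dots,K$ in turn, arrivals to queue $i$ bring the process into a wedge, and queue $i$ is selected and emptied. A last decision selects queue $1$. So a fixed state is accessible from every state, and Lemma~\ref{lem:foster} completes the proof.\qed

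\section{Proof of the maximum stability region, Theorem~\ref{thm:MSR}}\label{sec:proof}

We return to a general renewal clock. The implication (e)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(b) is proved in Appendix~\ref{app:nec}. Multiplying (b) by $u_i$ and summing gives (c). We now prove that (c) and (d) are equivalent, and then the two stability statements.

\subsection{The closed form}\label{sec:closed}

Let $\mathcal B=\prod_i[1,\beta_i]$. For $u\in\mathcal B$, put $L_u(t)=\{i:u_i>t\}$ and
\[
\bar h(u)=\sum_e\pi(e)\max\big(\{1\}\cup\{u_i:e_i=1\}\big)=1+\int_1^\infty\big(1-\pi^0_{L_u(t)}\big)\,dt .
\]
On $\mathcal B$ we have $h\le\bar h$, because $u_i/\beta_i\le1$. So (c) implies
\begin{equation}\label{eq:box}
u\cdot x<\bar h(u)\qquad\text{for all }u\in\mathcal B .
\end{equation}

Conversely, assume \eqref{eq:box}. Take $u\in\RR_+^K\setminus\{0\}$, scaled so that $\max_iu_i/\beta_i=1$. A queue attaining this maximum has $u_i\beta_i^{e_i-1}\ge1$ in every environment, and a disconnected queue always has $u_i\beta_i^{e_i-1}\le1$. Hence
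\begin{equation}\label{eq:hh}
h(u)=\bar h(u'),\qquad\text{where }u'_i=\max(u_i,1).
\end{equation}
Since $u'\in\mathcal B$, we get $u\cdot x\le u'\cdot x<h(u)$. So (c) is equivalent to \eqref{eq:box}.

Put $\Phi(L)=\sum_{i\in L}x_i-1+\pi_L^0$. For $u\in\mathcal B$,
\[
u\cdot x-\bar h(u)=\sum_ix_i-1+\int_1^\infty\Phi(L_u(t))\,dt .
\]
We have $L_u(t)\subseteq[k]$ for $t\in[\beta_{k+1},\beta_k)$, and $L_u(t)=\emptyset$ for $t\ge\beta_1$. So the integral is at most $\sum_k(\beta_k-\beta_{k+1})\Delta_k(x)$. It remains to show that this bound is attained.

The function $\Phi$ is supermodular, since
\[
\Phi(L\cup M)+\Phi(L\cap M)-\Phi(L)-\Phi(M)=\pi^0_{L\cap M}\big(1-\pi^0_{L\setminus M}\big)\big(1-\pi^0_{M\setminus L}\big)\ge0 .
\]
Let $L$ maximize $\Phi$ over the subsets of $[k]$, and let $M$ maximize it over the subsets of $[k+1]$. Then $\Phi(L\cap M)\le\Phi(L)$, so $\Phi(L\cup M)\ge\Phi(M)$. We can therefore choose $L_1\subseteq\dots\subseteq L_K$ with $L_k\subseteq[k]$ and $\Phi(L_k)=\Delta_k(x)$.

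Set $u_i=\beta_k$ for the first $k$ with $i\in L_k$, and $u_i=1$ if there is none. Such a $k$ is at least $i$, so $u\in\mathcal B$. Moreover $L_u(t)=L_k$ for $t\in[\beta_{k+1},\beta_k)$. The bound is attained, and \eqref{eq:box} is equivalent to \eqref{eq:main}.

\subsection{Stability of SLD and of SSS rules}

We treat together SLD under (c) and a rule $\nu$ satisfying (b). Write $(Q^n,E^n)$ for the state at the $n$-th epoch and $C^n$ for the decision. Put $a_i=\mu_i\theta_i$ and $V(q)=(\sum_iq_i^2/a_i)^{1/2}$. For $v\ge0$ with $V(v)=1$, let
\[
g_v(e)=\max_iv_i\beta_i^{e_i-1}\quad\text{(for SLD)},\qquad
g_v(e)=\sum_i\nu(i|e)v_i\beta_i^{e_i-1}\quad\text{(for $\nu$)}.
\]
By compactness, $\pi g_v-v\cdot x$ is bounded below by a positive constant. The finite chain $(E^n)$ has positive transition probabilities and invariant law $\pi$. So we can fix $N$ such that
\begin{equation}\label{eq:Nchoice}
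\frac1\gamma\sum_{n<N}\big(v\cdot x-\EE_e\,g_v(E^n)\big)\le-2\qquad\text{for all }v\text{ and }e .
\end{equation}

We claim that $\EE_{q,e}V(Q^N)\le V(q)-1$ outside a finite set. If not, the inequality fails along a sequence of initial states $(q,e)$ with $e$ fixed, $V(q)\to\infty$ and $q/V(q)\to v$. Construct all these processes from the same clock, environments, marks and randomization. Let $M$ be the total number of arrivals and service marks in the first $N$ intervals. It has finite mean, and it bounds the displacement of $Q$. Along the sequence, the following hold almost surely.
\begin{itemize}
\item $V(Q^N)-V(q)-\sum_iv_i(Q_i^N-q_i)/a_i\to0$, because $\nabla V$ is continuous and homogeneous of degree $0$ away from the origin.
\item Queues with $v_i>0$ eventually have no unused marks in these intervals.
\item Under SLD, $\sum_i\ind_{\{C^n=i\}}v_i\beta_i^{E_i^n-1}\to g_v(E^n)$ for each $n<N$, because $Q^n/V(q)\to v$.
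\end{itemize}
Under $\nu$, the sum in the last item has conditional mean $g_v(E^n)$.

In one interval, queue $i$ receives $a_ix_i/\gamma$ arrivals on average. If it is selected, it receives on average $a_i\beta_i^{E_i^n-1}/\gamma$ service marks while connected. By dominated convergence, $\EE_{q,e}V(Q^N)-V(q)$ tends to the left-hand side of \eqref{eq:Nchoice}. This contradiction proves the claim.

An interval can, with positive probability, contain no arrivals, empty the selected queue and end in any prescribed environment. SLD selects a non-empty queue whenever there is one, and $\nu$ selects each queue with positive probability in some environment. So the empty state with all queues connected is accessible from every state. Lemma~\ref{lem:foster}, applied with the function $NV$ and $\sigma=N$, gives stability.\qed

\section{Numerical evaluation of stability regions}\label{sec:num}

Take $K=2$, $\lambda'=\mu'=(1,2)$ and an exponential clock with $\gamma=2$. Then $\theta=(3/4,2/3)$ and $\beta=(3,2)$. Proposition~\ref{prop:facets} gives the four vectors $u=(3,1),(3,2),(2,2),(1,2)$, so $\MSR{III}$ is
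\[
8\rho_1+3\rho_2<4,\qquad16\rho_1+12\rho_2<9,\qquad32\rho_1+36\rho_2<21,\qquad8\rho_1+18\rho_2<9 .
\]
The table shows the supremum of the stabilizable loads in two directions.
\begin{center}
\begin{tabular}{l|cccc}
 & $\MSR{II}$ & $\MSR{III}^{\mathcal P}$ & $\MSR{III}$ & $\MSR{I}$\\\hline
$\rho_1=\rho_2$ & $1/4$ & $9/34$ & $21/68$ & $3/8$\\
$\rho_2$, as $\rho_1\to0$ & $1/2$ & $1/3$ & $1/2$ & $1/2$
\end{tabular}
\end{center}
Leaving the class $\mathcal P$ gains a factor $7/6$ in the first direction and $3/2$ in the second.

\section{Conclusions}

The maximum stability region of Setting III is given by \eqref{eq:main} for every renewal clock. For the exponential clock it is attained by a policy that, like SLC in Setting I, needs neither memory nor parameters. We have not proved Theorem~\ref{thm:univ} for other clocks, and we do not know whether a memoryless parameter-free policy can also have good delay. We have not addressed the stability of the Whittle index policy, which is also raised in \cite{SAJV}.

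\appendix

\section{Necessity proof of Theorem~\ref{thm:MSR}}\label{app:nec}

Start the chain from an invariant distribution. Then $E=E^0$ has law $\pi$. Let $C$ be the first decision, and let $U_i$ be the number of unused marks of queue $i$ in the first interval.

For every $n$, the variable $\min(Q_i^1,n)-\min(Q_i^0,n)$ has mean zero and is dominated by the integrable variable $|Q_i^1-Q_i^0|$. Letting $n\to\infty$ gives $\EE[Q_i^1-Q_i^0]=0$. After multiplication by $\gamma/a_i$, where $a_i=\mu_i\theta_i$, this reads
\begin{equation}\label{eq:balance}
x_i=\EE\big[\beta_i^{E_i-1}\ind_{\{C=i\}}\big]-\gamma\,\EE[U_i]/a_i .
\end{equation}
Since $x_i>0$, queue $i$ is selected with positive probability. Given the state and this selection, with positive probability there are no arrivals and more than $Q_i^0$ service marks while the queue is connected. So $\EE U_i>0$ for every $i$, and (b) holds with $\nu(i|e)=\PP(C=i\mid E=e)$.\qed

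\section{Additional proofs}

\subsection{Proof of Proposition~\ref{prop:facets}}

Let $\mathbf b_1,\dots,\mathbf b_K$ be the standard basis of $\RR^K$, and consider the Minkowski sum
\[
P=\sum_e\pi(e)\,\mathrm{conv}\{0,\ \beta_1^{e_1-1}\mathbf b_1,\dots,\beta_K^{e_K-1}\mathbf b_K\}.
\]
This polytope is closed under decreasing coordinates within $\RR_+^K$, and its support function on $\RR_+^K$ is $h$. By Theorem~\ref{thm:MSR}, the region is its interior. A face whose outer normal has $u_i<0$ lies in $\{x_i=0\}$. So it suffices to consider normals $u\ge0$, which we scale so that $\max_iu_i/\beta_i=1$. Call $i$ an \emph{anchor} if $u_i=\beta_i$. There is at least one anchor.

The face of $P$ with normal $u$ is the sum of the faces of the simplices with normal $u$. Join $i$ and $j$ by an edge if, for some $e$, both attain $\max_ku_k\beta_k^{e_k-1}$. This maximum is always at least $1$, so the origin is in none of these faces. The direction space of the face of $P$ is therefore spanned by the vectors $\mathbf b_i/u_i-\mathbf b_j/u_j$ over the edges. It has dimension $K-1$ exactly when the graph is connected.

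A queue with $u_i<1$ never attains the maximum, so a facet requires $u\in\prod_i[1,\beta_i]$. For such $u$, ties are of two kinds.
\begin{itemize}
\item At a value $t>1$, they involve only connected queues with $u_i=t$. All the queues with $u_i=t$ tie when exactly these queues are connected.
\item At the value $1$, they involve only connected queues with $u_i=1$ and disconnected anchors. All the queues with $u_i=1$ and all the anchors tie when exactly the former are connected.
\end{itemize}
Hence the graph is connected if and only if every nonempty level set $\{i:u_i=t\}$ with $t>1$ contains an anchor. By \eqref{eq:hh}, the corresponding inequality is \eqref{eq:facet}.

Suppose that the $\beta_i$ are distinct, and put $u_{K+1}=1$. The level sets of $u$ partition $[K+1]$ into at least two blocks. Since $u_i\le\beta_i$, an anchor is the largest element of its block. Conversely, each such partition defines an admissible $u$. If the $\beta_i$ are all equal, the admissible vectors are the elements of $\{1,\beta_1\}^K$ other than $(1,\dots,1)$.\qed

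\subsection{Proof of Proposition~\ref{prop:greedy}}

Let $e^{(i)}$ be the environment in which only queue $i$ is connected. Let $\nu$ select $1$ or $i$ with probability $1/2$ each in $e^{(i)}$ for $i\ge2$, and select $1$ in all other environments. Put $x_i^*=\sum_e\pi(e)\nu(i|e)\beta_i^{e_i-1}>0$ and $u=(\beta_1,1,\dots,1)$. The rule always selects a maximizer of $u_i\beta_i^{e_i-1}$, so $u\cdot x^*=h(u)$. Also $x_2^*=\pi(e^{(2)})/2$. For $0<\epsilon\le1/2$, the point $x=(1-\epsilon)x^*$ satisfies (b).

Suppose that at this point some stable policy never selects a disconnected queue while a connected queue has tasks. We work in stationarity, and all constants below are independent of $\epsilon$ and of the policy. Multiply \eqref{eq:balance} by $u_i$ and sum. Since $\max_iu_i\beta_i^{e_i-1}\ge1$, we get
\[
\PP(C=\emptyset)+\gamma\,\EE[U_2]/a_2\le h(u)-u\cdot x=O(\epsilon).
\]

On $\{E=e^{(2)},Q_2>0\}$ the policy selects $2$ or $\emptyset$. If $Q_2=1$ and it selects $2$, an unused mark follows with probability at least some $c>0$. Thus $\PP(E=e^{(2)},Q_2=1)=O(\epsilon)$. From $\{E=e^{(2)},Q_2=0\}$ the chain moves to $\{E=e^{(2)},Q_2=1\}$ with probability at least some $c'>0$, whatever the decision is. By stationarity, $\PP(E=e^{(2)},Q_2=0)=O(\epsilon)$ as well. Using \eqref{eq:balance} once more,
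\[
\pi(e^{(2)})\le\PP(E=e^{(2)},C=2)+O(\epsilon)\le x_2+O(\epsilon)\le\pi(e^{(2)})/2+O(\epsilon).
\]
This is impossible for small $\epsilon$.\qed

\subsection{Proof of Corollary~\ref{cor:compare}}

In the coordinates $\rho$, the region is the interior of a polytope whose support function on $\RR_+^K$ is
\[
\tilde h_m(v)=\sum_e\pi(e)\max_iv_i\big(\pi_i(1)+m_i(e_i-\pi_i(1))\big).
\]
For $m=\mathbf 0$ this is $\max_iv_i\pi_i(1)$, which gives $\MSR{II}$. For $m=\mathbf 1$ it is $\int_0^\infty(1-\pi^0_{\{i:v_i>t\}})\,dt$, which gives $\MSR{I}$.

The function $\tilde h_m(v)$ is convex in $m$. The environments are independent, so by Jensen's inequality it is minimized in the variable $m_i$ at $m_i=0$. It is therefore nondecreasing in each $m_i\in[0,1]$. This proves the inclusions in item 1. It also proves item 2, since $m_i=\gamma/(\gamma+\lambda_i'+\mu_i')$ for the exponential clock. Item 3 follows because $t\mapsto1-e^{-(\lambda_i'+\mu_i')t}$ is concave, so that a constant $\tau$ maximizes every $m_i$.

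For strictness, let $K\ge2$ and $v_i=1/\pi_i(1)$. Then $\tilde h_{\mathbf 0}(v)=1$. For $m\in(0,1]^K$ we have $\tilde h_m(v)>1$, because it is the expected maximum of independent, non-constant variables of mean $1$. If $\bar m=\max_im_i<1$, monotonicity and convexity give
\[
\tilde h_m(v)\le1-\bar m+\bar m\,\tilde h_{\mathbf 1}(v)<\tilde h_{\mathbf 1}(v).
\]
So both inclusions are strict.\qed

\end{document}
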